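\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\leg}{\;\dot{\le}\;}
\newcommand{\eg}{\;\dot{=}\;}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of Poisson estimates for heat kernels of
pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Poisson upper bounds of Gimperlein and
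Grubb for the kernel of $\exp(-tP)$, where $P$ is a sectorially elliptic
pseudodifferential system of order $d>0$ on a closed $n$-dimensional manifold.
One argument, a commutator induction in $L_2$-Sobolev spaces followed by a
dyadic summation, covers both real $t$ and, for selfadjoint $P\ge0$, all $t$
with $\re t>0$. It also lowers the power of $(\cos\arg t)^{-1}$ to
$\max\{n/d,\,n+d-1\}$, which is optimal for $d=1$.
\end{abstract}

\section*{Introduction}

Consider a classical pseudodifferential operator ($\psi$do) $P$ of order $d>0$
in a Hermitian vector bundle $E$ over a closed Riemannian manifold $M$ of
dimension $n\ge1$. Suppose that $P$ is \emph{sectorially elliptic}: for
$\xi\ne0$, the eigenvalues of the principal symbol $p^0(x,\xi)$ have positive
real part. By compactness they then lie in a sector
$|\arg\lambda|\le\varphi_0<\frac\pi2$. Every strongly elliptic operator has
this property. Poisson bounds for the kernel $\K_V(x,y,t)$ of $V(t)=e^{-tP}$
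have been approached in two ways.

1) Gimperlein and Grubb \cite{GG14} treated general $P$. They expand the symbol
of the resolvent and estimate the contributions of the homogeneous terms and of
the remainder. For complex $t$, they follow the dependence on the argument of
the spectral parameter through the symbolic calculus.

2) Ter Elst and Ouhabaz \cite{EO14} treated the Dirichlet-to-Neumann operator,
which is selfadjoint of order $1$. They use the multiple commutator method of
McIntosh and Nahmod \cite{MN00}, with $L_p$--$L_q$ estimates for the semigroup
and the Coifman--Meyer commutator theorem.

We also use commutators, but measure them in $L_2$-Sobolev spaces only. This
leads quickly to the following result, in which $d(x,y)$ is the distance on $M$
and $\gamma(P)=\inf\{\re\lambda\mid\lambda\in\sigma(P)\}$.

\begin{bigthm}\label{main}
For each $c_1<\gamma(P)$ there is a constant $C$ such that
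\begin{equation}\label{real}
|\K_V(x,y,t)|\le Ce^{-c_1t}\,t\,(d(x,y)+t^{1/d})^{-n-d}
\quad\text{for }x,y\in M,\ t>0. \tag{$*$}
\end{equation}
When $P$ is selfadjoint and nonnegative, there is a constant $C$ such that for
$x,y\in M$ and $t=e^{i\theta}|t|\neq0$, $|\theta|<\frac\pi2$,
\begin{equation}\label{complex}
|\K_V(x,y,t)|\le C(\cos\theta)^{-N}e^{-\gamma(P)\re t}
\frac{|t|}{(d(x,y)+|t|^{1/d})^{d}}\bigl((d(x,y)+|t|^{1/d})^{-n}+1\bigr),
\tag{$**$}
\end{equation}
with $N=\max\{\frac nd,\,n+d-1\}$.
\end{bigthm}

This contains \cite[Theorem 1]{GG14}, where \eqref{complex} has the exponent
$\max\{\frac nd,\,\frac{7n}2+4d+7\}\ge N$. (At $t=0$, both sides of
\eqref{real} vanish off the diagonal.) The estimates of derivatives and of
individual terms, and the lower bounds, also found in \cite{GG14}, are not
taken up here.

For $\re t\le1$, we need only two bounds on the semigroup: it is bounded on
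each Sobolev space, and it gains $d$ derivatives at the cost of a factor
$(\re t)^{-1}$. No symbol for $V(t)$ is constructed, and no expansion goes
beyond the principal term.

\medskip
\noindent{\it Outline.} The two Sobolev bounds are proved in Section 1. From
them we derive commutator estimates in Section 2, and these are converted into
Theorem \ref{main} in Section 3. Section 4 shows that the exponent is sharp for
the Dirichlet-to-Neumann operator of a ball.

\section{Preliminaries}

{\it Notation:} We write $A\leg B$ if $A\le CB$ for a constant $C$, and
$A\eg B$ if $A\leg B\leg A$. We put $\ang\xi=(1+|\xi|^2)^{1/2}$. The norm of
$H^s=H^s(M,E)$ is $\|\cdot\|_s$, and $\|\cdot\|_{\sup}$ is the supremum norm.
If $M$ is disconnected, points in different components are assigned a fixed
finite positive distance.

\medskip
Let $T$ be an operator on $C^\infty(M,E)$ and $A$ a positive number, both
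possibly depending on parameters. We write
$$
T=O_m(A)\quad\text{if}\quad \|Tu\|_s\le C_sA\,\|u\|_{s+m}
\text{ for all }s\in\R,\ u\in C^\infty(M,E),
$$
with $C_s$ independent of the parameters. Note that
$O_m(A)\,O_{m'}(A')=O_{m+m'}(AA')$.

Besides elementary properties of Sobolev spaces, we use the following textbook
facts.

\smallskip
(I) {\it The basic $\psi$do calculus} \cite[Section 18.1]{H85}. A $\psi$do of
order $m$ is $O_m(1)$, and its commutator with a smooth scalar function is a
$\psi$do of order $m-1$. Let $S^m$ be the space of symbols satisfying
$|\partial_x^\beta\partial_\xi^\alpha a|\leg\ang\xi^{m-|\alpha|}$ in local
coordinates. A finite atlas and a partition of unity define a linear
quantization $\Op$ with $\Op(1)=I$. For $a,b$ in bounded subsets of
$S^m,S^{m'}$, one has $\Op(a)=O_m(1)$ and
$\Op(a)\Op(b)-\Op(ab)=O_{m+m'-1}(1)$.

\smallskip
(II) {\it Generation of holomorphic semigroups} \cite[Sections 2.1, 2.3]{L95}.
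Let $B$ be a closed, densely defined operator in a Banach space, with
$\|(B-\lambda)^{-1}\|\leg|\lambda|^{-1}$ on a half-plane $\re\lambda\le-R$.
Then $-B$ generates a strongly continuous holomorphic semigroup. The operators
$e^{-tB}$ and $tBe^{-tB}$ are uniformly bounded for $0<t\le1$, and
$\|e^{-tB}\|\leg e^{-ct}$ for $t\ge0$ whenever $c<\inf\re\sigma(B)$.

\smallskip
To handle both parts of Theorem \ref{main} at once, we let $\T$ be one of the
following sets of times:
\begin{align*}
\T&=\,]0,1]&&\text{for general $P$ (the \emph{real case}),}\\
\T&=\{t\in\C\mid0<\re t\le1\}&&\text{for selfadjoint $P\ge0$ (the
\emph{complex case}).}
\end{align*}
We abbreviate $\varepsilon=\cos\theta=\re t/|t|\in\,]0,1]$. If $t\in\T$ and
$0<\tau\le1$, then $\tau t$ lies in $\T$ and has the same $\varepsilon$.

The next result is classical, cf.\ Seeley \cite{S67}. We include the proof,
which uses the principal symbol alone.

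\begin{pro}\label{sobolev}
For each $t\in\T$, the operators $V(\tau t)$, $\tau\ge0$, form a strongly
continuous semigroup on every $H^s$, with generator $-tP$ defined on
$H^{s+d}$. Uniformly for $t\in\T$,
\begin{equation}\label{basic}
V(t)=O_0(1),\qquad V(t)=O_{-d}\bigl((\varepsilon|t|)^{-1}\bigr).
\end{equation}
\end{pro}

\begin{proof}
{\it The real case.} Let $a=\eta(|\xi|)p^0(x,\xi)$, where $\eta\ge0$ is smooth,
vanishes near $0$ and equals $1$ on $[1,\infty[\,$. Then
$P=\Op(a)+O_{d-1}(1)$. The matrix $\varrho\,p^0(x,\omega)-\lambda$ is
invertible on the compact set where $|\omega|=1$, $\varrho\ge0$,
$\re\lambda\le0$ and $\varrho+|\lambda|=1$. Hence $q=(a-\lambda)^{-1}$
satisfies, for $\re\lambda\le-1$,
$$
|\partial_x^\beta\partial_\xi^\alpha q|\leg
\ang\xi^{-|\alpha|}(\ang\xi^d+|\lambda|)^{-1}.
$$
This follows by homogeneity for $\alpha=\beta=0$, and then in general from
$\partial q=-q(\partial a)q$. So $|\lambda|^\kappa q$ is bounded in
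$S^{(\kappa-1)d}$ for $0\le\kappa\le1$. By (I), $\Op(q)$ is both $O_{-d}(1)$
and $O_0(|\lambda|^{-1})$, and
$$
(P-\lambda)\Op(q)-I=P\Op(q)-\Op(aq)=O_{\kappa d-1}(|\lambda|^{-\kappa}).
$$
The same holds for $\Op(q)(P-\lambda)-I$. With $\kappa=\min\{1,1/d\}$, both
errors are $O_0(|\lambda|^{-\kappa})$.

Given $s$, a Neumann series now shows that for $\re\lambda\le-R_s$, the map
$P-\lambda\colon H^{s+d}\to H^s$ is an isomorphism whose inverse has norm
$\leg|\lambda|^{-1}$ on $H^s$. Thus (II) applies in each $H^s$. The semigroups
for different $s$ are consistent, because the resolvents are. Since
$\|u\|_{s+d}\leg\|u\|_s+\|Pu\|_s$, we obtain \eqref{basic}.

{\it The complex case.} The elliptic operator $1+P$ is invertible, so
$\|u\|_{kd}\eg\|(1+P)^ku\|_0$ for $k\in\mathbb Z$. These powers commute with
$V(t)$, and the spectral theorem gives $\|V(t)\|\le1$ and
$\|(1+P)V(t)\|\le2/\re t$ on $L_2$. This proves the assertions for
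$s\in d\,\mathbb Z$, and interpolation gives them for all $s$.
\end{proof}

Writing $V(t)=V(t/k)^k$, we deduce that for each $k\in\N_0$,
\begin{equation}\label{smoothing}
V(t)=O_{-kd}\bigl((\varepsilon|t|)^{-k}\bigr),\qquad t\in\T.
\end{equation}
In particular, $V(t)$ has a smooth kernel.

\section{Commutators of semigroups generated by sectorially elliptic operators}

Fix $f\in C^\infty(M,\R)$; constants may depend on it. Put
$$
\ad T=fT-Tf,\qquad W_k(t)=\ad^kV(t).
$$
By (I), $\ad^jP=O_{d-j}(1)$. Since $\ad$ is a derivation, we have the Leibniz
rule
\begin{equation}\label{leibniz}
\ad^k(ST)=\sum_{j=0}^k\tbinom kj(\ad^jS)(\ad^{k-j}T).
\end{equation}

\begin{pro}\label{commutators}
Uniformly for $t\in\T$:

${\rm 1}^\circ$ $W_k(t)=O_{d-k}(|t|\,\varepsilon^{1-k})$ for each $k\ge1$.

${\rm 2}^\circ$ $W_k(t)=O_{-k}(\varepsilon^{-k})$ for each $k\ge0$.
\end{pro}

\begin{proof}
For $k=0$, $2^\circ$ is part of \eqref{basic}. Let $k\ge1$ and assume that
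$2^\circ$ holds for $W_0,\dots,W_{k-1}$.

$1^\circ$. For smooth $u$, the function $\tau\mapsto W_k(\tau t)u$ is a linear
combination of the $f^jV(\tau t)f^{k-j}u$, so it is $C^1$ on $[0,1]$ with
values in each $H^s$. It vanishes at $\tau=0$, since $\ad I=0$. Applying
$\ad^k$ to the equation $(\partial_\tau+tP)V(\tau t)=0$, we get
$$
(\partial_\tau+tP)W_k(\tau t)=-t\sum_{j=1}^k\tbinom kj(\ad^jP)\,W_{k-j}(\tau t).
$$
Duhamel's formula gives, on smooth sections,
$$
W_k(t)=-t\sum_{j=1}^k\tbinom kj\int_0^1V((1-\tau)t)\,(\ad^jP)\,
W_{k-j}(\tau t)\,d\tau .
$$
The $j$-th integrand is $O_0(1)\,O_{d-j}(1)\,O_{j-k}(\varepsilon^{j-k})$,
uniformly in $\tau$. As $j\ge1$ and $\varepsilon\le1$, this is
$O_{d-k}(\varepsilon^{1-k})$, which shows $1^\circ$ for $W_k$.

$2^\circ$. By \eqref{leibniz} and the semigroup property,
$$
W_k(t)=\sum_{j=0}^k\tbinom kj\,W_j(t/2)\,W_{k-j}(t/2).
$$
The terms with $0<j<k$ are $O_{-k}(\varepsilon^{-k})$ by the induction
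hypothesis. The two remaining terms are products of $V(t/2)$ and $W_k(t/2)$.
By \eqref{basic} and the case of $1^\circ$ just proved, they are
$O_{-d}((\varepsilon|t|)^{-1})\,O_{d-k}(|t|\,\varepsilon^{1-k})
=O_{-k}(\varepsilon^{-k})$.
\end{proof}

\section{Kernel estimates for real time and in the complex half-plane}

To pass from Sobolev norms to kernels, we cut a point mass into dyadic
frequency pieces.

\begin{lem}\label{dyadic}
Let $y\in M$, let $v\in E_y$ be a unit vector, and put $h=f-f(y)$. There are
sections $g_\nu\in C^\infty(M,E)$, $\nu\in\N_0$, with the following properties.

${\rm 1}^\circ$ If $T$ has a smooth kernel, then
$\K_T(x,y)v=\sum_\nu(Tg_\nu)(x)$ for all $x\in M$.

${\rm 2}^\circ$ If $T=O_m(A)$ and $j\in\N_0$, then
$\|T(h^jg_\nu)\|_{\sup}\leg A\,2^{\nu(n+m-j)}$, uniformly in $\nu$, $y$, $v$.
\end{lem}

\begin{proof}
Take $\zeta\in C_0^\infty(\R^n)$ equal to $1$ near $0$. Define Schwartz
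functions $\psi_\nu$ by $\hat\psi_0=\zeta$ and
$\hat\psi_\nu(\xi)=\zeta(2^{-\nu}\xi)-\zeta(2^{1-\nu}\xi)$ for $\nu\ge1$. Then
$|\partial^\alpha\hat\psi_\nu|\leg2^{-\nu|\alpha|}$, and $\ang\xi\eg2^\nu$ on
the support of $\hat\psi_\nu$. Therefore
\begin{equation}\label{psi}
\|z^\alpha\psi_\nu(z)\|_{H^s(\R^n)}\leg2^{\nu(s+n/2-|\alpha|)}
\quad\text{for each }s\in\R,\ \alpha\in\N_0^n.
\end{equation}
By compactness of $M$, it is enough to consider $y$ in a compact subset $U'$
of a coordinate ball $U$ over which $E$ is trivialized. Let $\mu(x)\,dx$ be the
Riemannian measure there, and take $\chi\in C_0^\infty(U)$ with $\chi\mu=1$ on
$U'$. Set
$$
g_\nu(x)=\chi(x)\,\psi_\nu(x-y)\,v.
$$

$1^\circ$. This holds because the partial sums
$\sum_{\nu\le l}\psi_\nu(z)=2^{ln}\psi_0(2^lz)$ form an approximate identity.

$2^\circ$. Since $h(y)=0$, Taylor's formula gives
$\chi(x)h(x)^j=\sum_{|\alpha|=j}c_\alpha(x,y)(x-y)^\alpha$, where the
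$c_\alpha(\cdot,y)$, $y\in U'$, form a bounded set in $C_0^\infty(U)$. So
\eqref{psi} implies $\|h^jg_\nu\|_s\leg2^{\nu(s+n/2-j)}$ for each $s\in\R$, and
$u=T(h^jg_\nu)$ satisfies
$$
\|u\|_s\leg A\,2^{\nu(s+m+n/2-j)}.
$$
It remains to insert this, with $R=2^\nu$, in the Sobolev inequality
$$
\|u\|_{\sup}\leg R^{n/2}\|u\|_0+R^{-n/2}\|u\|_n,\qquad R\ge1.
$$
(For the latter, localize, split $\int|\hat u|\,d\xi$ at $|\xi|=R$ and apply
the Cauchy--Schwarz inequality.)
\end{proof}

The pieces will be added by means of the bound
\begin{equation}\label{sum}
\sum_{\nu\ge0}2^{\nu a}\min\{1,(2^\nu r)^{-b}\}\leg r^{-a}
\quad\text{for all }r>0,\text{ when }0<a<b.
\end{equation}
It follows by summing the two geometric series over $2^\nu r\le1$ and
$2^\nu r>1$.

\begin{thm}\label{kernel}
Uniformly for $x,y\in M$ and $t\in\T$:

${\rm 1}^\circ$ $|\K_V(x,y,t)|\leg\varepsilon^{-n/d}\,|t|^{-n/d}$.

${\rm 2}^\circ$ $d(x,y)^{n+d}\,|\K_V(x,y,t)|\leg\varepsilon^{-(n+d-1)}\,|t|$.
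\end{thm}

\begin{proof}
Let $v$, $h$ and $g_\nu$ be as in Lemma \ref{dyadic}.

$1^\circ$. By \eqref{smoothing} and the lemma,
$|(V(t)g_\nu)(x)|\leg2^{\nu n}(2^{\nu d}\varepsilon|t|)^{-k}$ for each
$k\in\N_0$. We use this for $k=0$ and for one fixed $k>n/d$, and sum over $\nu$
by \eqref{sum} with $a=n$, $b=kd$ and $r=(\varepsilon|t|)^{1/d}$.

$2^\circ$. Since $h-f$ is constant, $hW_j=W_jh+W_{j+1}$. By iteration,
$$
h^k\,W_1(t)g_\nu=\sum_{j=0}^k\tbinom kj\,W_{j+1}(t)\,(h^{k-j}g_\nu),
\qquad k\in\N_0.
$$
Here $W_{j+1}(t)=O_{d-1-j}(|t|\,\varepsilon^{-j})$ by Proposition
\ref{commutators}. By the lemma, the $j$-th term has supremum norm
$\leg|t|\,\varepsilon^{-j}\,2^{\nu(n+d-1-k)}$. Hence, if $h(x)\ne0$,
$$
|(W_1(t)g_\nu)(x)|\leg|t|\,2^{\nu(n+d-1)}
\bigl(2^\nu\varepsilon|h(x)|\bigr)^{-k}.
$$
We use this for $k=0$ and for one fixed $k>n+d-1$, and sum over $\nu$ by
\eqref{sum} with $a=n+d-1>0$, $b=k$ and $r=\varepsilon|h(x)|$. The kernel of
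$W_1(t)$ at $(x,y)$ is $h(x)\K_V(x,y,t)$, so the result is
$$
|h(x)|\,|\K_V(x,y,t)|\leg|t|\,\bigl(\varepsilon|h(x)|\bigr)^{-(n+d-1)}.
$$
Thus $|f(x)-f(y)|^{n+d}\,|\K_V(x,y,t)|\leg\varepsilon^{-(n+d-1)}|t|$ for all
$x,y$. Finally, let $f$ run through the components of a smooth embedding
$(f_1,\dots,f_L)\colon M\to\R^L$. Since $M$ is compact,
$d(x,y)\leg\max_i|f_i(x)-f_i(y)|$, and $2^\circ$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $t\in\T$. We apply Theorem \ref{kernel} $1^\circ$ where
$d(x,y)\le|t|^{1/d}$, and $2^\circ$ elsewhere, to get
$$
|\K_V(x,y,t)|\leg\varepsilon^{-N}\,|t|\,(d(x,y)+|t|^{1/d})^{-n-d}.
$$
The exponential factors in \eqref{real} and \eqref{complex} are $\eg1$ on $\T$,
so both estimates hold there. Note that in the complex case, this includes
arbitrarily large $|t|$.

Now let $\re t>1$. We have $V(t)=V(\frac12)V(t-1)V(\frac12)$, where
$V(\frac12)$ has a bounded kernel. By the Cauchy--Schwarz inequality,
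$$
|\K_V(x,y,t)|\leg\|V(t-1)\|_{\mathcal L(L_2)}.
$$
Moreover, $d(x,y)+|t|^{1/d}\eg|t|^{1/d}$. In the real case, choose
$c\in\,]c_1,\gamma(P)[\,$. By (II), the norm is
$\leg e^{-ct}\leg e^{-c_1t}t^{-n/d}$, which gives \eqref{real}. In the complex
case, the norm equals $e^{-\gamma(P)(\re t-1)}$ by the spectral theorem, while
$|t|\,(d(x,y)+|t|^{1/d})^{-d}\eg1$. This gives \eqref{complex}.
\end{proof}

\begin{rem}
The closest earlier argument is that of \cite{EO14}. Reading off kernel decay
from iterated commutators, and computing these by Duhamel's formula, is taken
from there and from \cite{MN00}. The principle that each commutator should gain
one derivative on the Sobolev scale is familiar from Beals' characterization of
$\psi$do's \cite{B77}. The dyadic summation is modelled on the usual proof of
kernel estimates for $\psi$do's \cite[Section VI.4]{S93}, and the argument for
$\re t>1$ is standard.

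The savings come from two places. In Proposition \ref{commutators}, alternating
Duhamel's formula with the semigroup property keeps all integrands bounded and
produces the powers of $\cos\theta$ directly. This replaces the symbol and
remainder estimates of \cite[Sections 2--3]{GG14}. In Theorem \ref{kernel}, the
exact decay rate $n+d$, integer or not, comes from the dyadic sum rather than
from the number of commutators. Hence no endpoint $L_1$--$L_\infty$ commutator
bound is needed, and the $L_p$ theory and the subordination step of \cite{EO14}
drop out. On the other hand, we use the smoothness of $P$ freely, whereas the
$L_p$ method extends to Dirichlet-to-Neumann operators on
$C^{1+\kappa}$-domains \cite{EO17a, EO17b}.
\end{rem}

\section{Sharpness of the exponent for the Dirichlet-to-Neumann operator}

If $M$ bounds a smooth compact Riemannian manifold, the Dirichlet-to-Neumann
operator $P_{DN}$ is a nonnegative selfadjoint classical $\psi$do with
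principal symbol $|\xi|$. Then \eqref{complex} holds with $N=n$. The exponent
is $\frac{7n}2+11$ in \cite{GG14}, and it is quadratic in $n$ in \cite{EO14}.

\begin{pro}
For the Dirichlet-to-Neumann operator of the unit ball in $\R^{n+1}$, the
estimate \eqref{complex} fails for every $N<n$.
\end{pro}

\begin{proof}
$P_{DN}$ multiplies spherical harmonics of degree $k$ by $k$. Hence
$V(t+2\pi i)=V(t)$, and for $\tau>0$, $(V(\tau)u)(x)$ is the value at
$e^{-\tau}x$ of the harmonic extension of $u$. Poisson's formula for the ball
gives
$$
\K_V(x,x,\tau+2\pi i)=\frac{1+e^{-\tau}}{|S^n|\,(1-e^{-\tau})^n}\eg\tau^{-n},
\qquad0<\tau\le1.
$$
For $t=\tau+2\pi i$ we have $|t|\eg1$ and $\cos\theta\eg\tau$, so the
right-hand side of \eqref{complex} is $\eg\tau^{-N}$. Letting $\tau\to0$, we
see that $N\ge n$ is necessary.
\end{proof}

\end{document}
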